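\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Tow}{\mathbb T}
\newcommand{\Lio}{\mathscr L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}

\title[Explicit witnesses for Mahler's problem]
{Explicit Witnesses for Mahler's Problem:\\ $E$-functions at Liouville Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
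Marques answered a question of Mahler by showing that every transcendental entire function sends some Liouville number outside the set $\Lio$ of Liouville numbers. His proof does not decide whether a prescribed number is such a witness. We exhibit a field of the cardinality of the continuum whose irrational elements all lie in $\Lio$ and are witnesses for every transcendental $E$-function at once. It contains $\frac12+\frac14+\frac1{16}+\frac1{65536}+\cdots$. More generally, we extend the theorem that values of $E$-functions are not $U$-numbers from algebraic points to an uncountable algebraically closed field of points. The main step is a Liouville inequality for $E$-functions at algebraic points reached in boundedly many short steps, with an exponent that does not depend on the height of the point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

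An irrational real number $\xi$ is a \emph{Liouville number} when, for each $N$, the inequality $|\xi-p/q|<q^{-N}$ has a rational solution with $q\geq2$. Let $\Lio$ be the set of these numbers. Maillet \cite{Maillet} proved that $\Lio$ is stable under the nonconstant elements of $\Q(z)$, and Mahler \cite{Mahler84} asked whether it can be stable under a transcendental entire function.

Marques \cite{MarquesI} recently showed that it cannot. Every nonrational real-analytic function $f$ has a \emph{witness}, by which we mean a number $\xi\in\Lio$ with $f(\xi)\notin\Lio$. His witnesses are limits of rationals chosen outside exceptional sets that are controlled only through their size, so the proof does not say whether a given number is one. Witnesses are also atypical: $f(\xi)\in\Lio$ holds on a residual set of $\xi$ \cite{AS}. We are not aware of a Liouville number given by a formula that was known to be a witness for the exponential function.

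We give such numbers, and they serve simultaneously for all of Siegel's $E$-functions. An \emph{$E$-function} is a series $\sum c_iz^i/i!$ with algebraic $c_i$ that satisfies a linear differential equation over $\Qb(z)$, and for which the conjugates of $c_i$ and the common denominator of $c_0,\dots,c_i$ grow at most exponentially in $i$. Examples are $e^z$, $\sin z$ and the Bessel function $J_0$.

Write $\hgt$ for the absolute logarithmic Weil height. We call $\xi\in\C$ a \emph{tower number} if there are an integer $k\geq1$, real numbers $1\leq u_1\leq u_2\leq\cdots$ and algebraic numbers $\alpha_n$ such that, for all $n$,
\begin{equation}\label{eq:tower}
\deg\alpha_n\leq k,\quad \hgt(\alpha_n)\leq ku_n,\quad
|\xi-\alpha_n|\leq e^{-u_{n+1}/k},\quad u_{n+k}\geq e^{u_n}.
\end{equation}
The tower numbers form an uncountable algebraically closed field $\Tow$ (Section~\ref{sec:witness}). Our main result is a linear independence measure at each of its transcendental points.

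\begin{theorem}\label{thm:measure}
Let $f_1,\dots,f_n$ be $E$-functions that are linearly independent over $\Qb(z)$, let $\xi\in\Tow$ be transcendental, and let $d\geq1$. There is a constant $C$ such that
\[
|a_1f_1(\xi)+\dots+a_nf_n(\xi)|\geq H^{-C}
\]
whenever $H\geq2$ and $a_1,\dots,a_n$ are algebraic numbers, not all zero, with $\deg a_i\leq d$ and $\hgt(a_i)\leq\log H$.
\end{theorem}

In Mahler's classification \cite{Mahler32}, a transcendental number $y$ is a \emph{$U$-number} if, for some $d$ and every $C$, there is a nonzero $P\in\Z[X]$ of degree at most $d$ and naive height $H\geq2$ with $|P(y)|<H^{-C}$. Liouville numbers are $U$-numbers.

\begin{corollary}\label{cor:U}
Let $f$ be an $E$-function, or a quotient of two $E$-functions, and assume that $f$ is not rational. For every transcendental $\xi\in\Tow$, the value $f(\xi)$ is defined, is transcendental, and is not a $U$-number.
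\end{corollary}

This gives the following explicit answer to Mahler's question for $E$-functions.

\begin{theorem}\label{thm:explicit}
Put $t_1=2$ and $t_{n+1}=2^{t_n}$. Let $\mathbb F$ be the field generated by the numbers $\sum_{n\in S}1/t_n$, where $S$ runs over all sets of positive integers. Every irrational $\xi\in\mathbb F$ is a Liouville number, and $f(\xi)\notin\Lio$ for every $E$-function $f$ that is not a polynomial.
\end{theorem}

For example, if $\xi=\frac12+\frac14+\frac1{16}+\frac1{65536}+\cdots$, then $e^\xi$, $\sin\xi$, $\tan\xi$ and $J_0(\xi)$ have finite irrationality exponents. Since algebraically dependent transcendental numbers lie in the same Mahler class, each of these values is algebraically independent of every Liouville number.

At algebraic points, measures of this kind go back to Siegel, Mahler, Lang, Galochkin and Shidlovskii; see \cite{Shid}. That no value of an $E$-function at an algebraic point is a $U$-number was proved by Fischler and Rivoal \cite{FR}; see also Adamczewski and Faverjon \cite{AF}. At transcendental points with very good algebraic approximations, Galochkin \cite{Gal} obtained algebraic independence results. Such results need good approximations only along a sequence of heights. That is a residual condition on $\xi$, so it cannot exclude Liouville values. Rational and algebraic functions at special Liouville numbers are treated in \cite{MarquesII,BM}.

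Our results have two limits. First, they concern $E$-functions, whereas \cite{MarquesI} covers all analytic functions. Some arithmetic hypothesis is unavoidable for a prescribed witness, since $z+e^z-e^\xi$ fixes $\xi$; compare \cite{MS}. Second, the scales of Liouville's constant $\sum10^{-n!}$ grow too slowly for \eqref{eq:tower}. We do not decide whether its exponential is a Liouville number.

\medskip
\noindent\textit{A two-height inequality without exceptions.}
The classical measure at an algebraic point $\alpha$ has a bounded exponent only when $\log H$ is exponentially large in $\hgt(\alpha)$. On the other hand, $\alpha_{n-1}$ can replace $\xi$ only while $\log H\ll u_n$. However fast the $u_n$ grow, essentially the whole range $u_n\leq\log H\leq e^{u_n}$ is left uncovered.

Theorem~\ref{thm:chain} covers this range. Here is a simple case. Suppose that $x\in[1,2)$ has denominator $2^p$, $p\geq1$, and at most $s$ nonzero binary digits. Then
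\begin{equation}\label{eq:sparse}
|e^x-a/b|\geq2^{-C(s)p}\qquad(1\leq a,b\leq2^p).
\end{equation}
The general bound of Nesterenko and Waldschmidt \cite{NW} has $p^2$ in place of $p$.

To prove Theorem~\ref{thm:chain}, we continue the solution from the origin along a chain of algebraic points of increasing heights, and give each step its own variable. The linear form becomes a constant pairing of two families of functions. One family has algebraic Taylor coefficients at the starting points of the steps, the other at their end points. If the form is very small, an auxiliary polynomial built at the starting points must vanish to high order at the end points. A Wronskian then yields a polynomial of small height and large index, which contradicts Roth's lemma.

Several ingredients are borrowed. The splitting of the argument is that of the bit-burst algorithm \cite{CC}. Polynomials in solutions of the adjoint system appear in Chudnovsky's graded Pad\'e approximations \cite{Chud}. Section~\ref{sec:wronskian} adapts parts of the proof of Shidlovskii's lemma \cite{Shid}. The rescaling in Lemma~\ref{lem:theta}, which makes Roth's lemma applicable in the presence of factorials, is Dwork's normalization of the $p$-adic exponential, carried out at many primes at once.

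\section{Height preliminaries}\label{sec:heights}

\noindent\textbf{Notation and conventions.}
We regard $\Qb$ as a subfield of $\C$. For a finite tuple $x$ of algebraic numbers, $\hgt(x)$ is the height of the projective point $(1:x)$. The height of a polynomial, or of a family of polynomials, is that of the tuple of all coefficients. Liouville's inequality states that
\begin{equation}\label{eq:liouville}
e^{-d\hgt(x)}\leq|x|\leq e^{d\hgt(x)}\qquad(x\in\Qb^\times,\ \deg x\leq d).
\end{equation}
We use the following rule without further comment. Suppose that every entry of a tuple $z$ is an integer polynomial in the tuples $x^{(1)},\dots,x^{(s)}$, of degree at most $\delta_l$ in $x^{(l)}$, whose coefficients have absolute values summing to at most $B\geq1$. Then
\[
\hgt(z)\leq\sum_l\delta_l\hgt(x^{(l)})+\log B.
\]
Variables are written $w=(w_0,\dots,w_m)$, and $\partial_j=\partial/\partial w_j$.

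\begin{lemma}[Siegel's lemma]\label{lem:siegel}
Consider $M$ homogeneous linear equations in $M'>M$ unknowns. Suppose that the coefficients lie in a number field $K$ of degree at most $d$ and form a tuple of height at most $\eta$. Then there is a nonzero solution over $K$ of height
\[
O_d\Bigl(\frac{M'}{M'-M}(\eta+\log M')\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that the coefficients generate $K$. Then $K$ has a primitive element of height $O_d(\eta+1)$, so the logarithm of its absolute discriminant is $O_d(\eta+1)$. Apply the Bombieri--Vaaler theorem \cite[\S2.9]{BG}, and divide the solution by a nonzero coordinate.
\end{proof}

The \emph{index} of a nonzero polynomial $\Delta$ at a point $x$, with weights $\delta_0,\dots,\delta_m$, is the minimum of $\sum i_j/\delta_j$ over the multi-indices $i$ with $\partial^i\Delta(x)\neq0$. The next statement is \cite[Lemma~6.3.7]{BG}.

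\begin{lemma}[Roth's lemma]\label{lem:roth}
Let $\Delta\in\Qb[X_0,\dots,X_m]$ be nonzero, with partial degrees at most $\delta_0,\dots,\delta_m$, where $\delta_j\geq1$. Let $x\in\Qb^{m+1}$ and $0<\sigma\leq1/2$. Suppose that $\delta_{j+1}\leq\sigma\delta_j$ for $j<m$ and that
\[
\min_j\delta_j\hgt(x_j)\geq\sigma^{-1}\bigl(\hgt(\Delta)+4(m+1)\delta_0\bigr).
\]
Then the index of $\Delta$ at $x$ with weights $\delta_j$ is at most $2(m+1)\sigma^{1/2^m}$.
\end{lemma}

We shall work with differential systems of the form
\begin{equation}\label{eq:system}
T(w_j)\,\partial_jy=B_j(w_j)\,y\qquad(0\leq j\leq m),
\end{equation}
where $T\in\Qb[z]$ is nonzero and the $B_j$ are square matrices over $\Qb[z]$.

\begin{lemma}[Heights of Taylor coefficients]\label{lem:taylor}
Let $\beta\in\Qb^{m+1}$ with all $T(\beta_j)\neq0$. Let $y$ be a holomorphic solution of \eqref{eq:system} near $\beta$ with $y(\beta)$ algebraic. The Taylor coefficients of $y$ at $\beta$ lie in the field generated by $\beta$, $y(\beta)$ and the coefficients of the system. Those with $i_j\leq\tau_j$ for all $j$ form a tuple of height at most
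\[
\hgt(y(\beta))+O\Bigl(1+\sum_j\tau_j\bigl(\hgt(\beta_j)+\log(\tau_j+2)\bigr)\Bigr).
\]
The implied constant depends only on the system.
\end{lemma}

\begin{proof}
After scaling, $T$ and the $B_j$ have integral coefficients. We have $T(w_j)^i\partial_j^iy=B_{j,i}(w_j)y$, where
\[
B_{j,0}=I,\qquad B_{j,i+1}=TB_{j,i}'+B_{j,i}B_j-iT'B_{j,i}.
\]
By induction, $B_{j,i}$ has degree $O(i)$ and integral coefficients whose conjugates are at most $(c(i+1))^i$ in modulus, for a constant $c$. The Taylor coefficient of index $(i_0,\dots,i_m)$ is obtained by applying to $y(\beta)$ the matrices $B_{j,i_j}(\beta_j)/(i_j!\,T(\beta_j)^{i_j})$. The tuple $(1/i!)_{i\leq\tau}$ has height at most $\tau\log(\tau+2)$, and the bound follows.
\end{proof}

The last lemma moves factorials out of the coefficients of a polynomial and into the height of the point at which it is evaluated.

\begin{lemma}[Absorbing factorials]\label{lem:theta}
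For an integer $D\geq2$, put $\theta=\prod_{p\leq D}p^{1/(p-1)}$, where $p$ runs over the primes.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The tuple $(\theta^i/i!)_{0\leq i\leq D}$ has height $O(D)$.
\item If $\beta\in\Qb^\times$ has degree at most $d$, then $\hgt(\beta/\theta)\geq\frac12\log D-O_d(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mertens' theorem gives $\log\theta=\log D+O(1)$. The exponent of $p$ in $i!$ is at most $i/(p-1)$, so $\theta^i/i!$ is an algebraic integer for $i\leq D$. All its conjugates have modulus $\theta^i/i!\leq e^\theta$. This proves (i).

Let $2d<p\leq D$, and let $v$ be a valuation of $\Q(\beta,\theta)$ with $v(p)=1$. Either $v(\beta)=0$, or $|v(\beta)|\geq1/d\geq2/(p-1)$. In both cases $|v(\beta/\theta)|\geq1/(p-1)$. By the product formula, $2\hgt(\gamma)$ is the normalized sum of $\bigl|\log|\gamma|_v\bigr|$ over all places. Hence
\[
2\hgt(\beta/\theta)\geq\sum_{2d<p\leq D}\frac{\log p}{p-1}=\log D-O_d(1).\qedhere
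\]
\end{proof}

\section{Uniform vanishing bounds and Wronskians}\label{sec:wronskian}

\subsection{Finite-dimensional spaces of functions}

The functions used below vary with the point and the linear form, but they stay in fixed finite-dimensional spaces. This is the source of uniformity.

\begin{lemma}\label{lem:finite}
Let $\mathcal H$ be a finite-dimensional space of holomorphic functions on a connected open set $\Omega\subseteq\C^{m+1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The orders of vanishing of the nonzero elements of $\mathcal H$ are bounded on each compact subset of $\Omega$.
\item There is a constant $c$ such that every family in $\mathcal H$ that is linearly dependent over $\C(w)$ satisfies a nontrivial linear relation with polynomial coefficients of degree at most $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order of vanishing is finite and upper semicontinuous on the product of $\Omega$ with the unit sphere of $\mathcal H$. This gives (i).

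For (ii), choose a basis of the $\C(w)$-span of $\mathcal H$. After dividing this basis by a suitable polynomial, all elements of $\mathcal H$ have polynomial coordinates of bounded degree. Cramer's rule gives the relation.
\end{proof}

\subsection{From a solution to a polynomial}

Suppose that \eqref{eq:system} has size $L$ and has $L$ linearly independent holomorphic solutions near a point $\beta$ with all $T(\beta_j)\neq0$. For a row $q\in\Qb(w)^L$, put
\[
\nabla_jq=T(w_j)\,\partial_jq+qB_j(w_j).
\]
Then $(\nabla_jq)y=T(w_j)\,\partial_j(qy)$ for every solution $y$.

\begin{lemma}\label{lem:wronskian}
Let $y$ be a solution near $\beta$, and let $q\in\Qb[w]^L$ be a row with $qy\not\equiv0$. There are $s\leq L$ rows, each obtained from $q$ by applying fewer than $L$ operators $\nabla_j$, and a nonzero $s\times s$ minor $\Delta$ of the matrix they form, with the following property. In the ring of holomorphic germs at $\beta$, the polynomial $\Delta$ lies in the ideal generated by the derivatives of $qy$ of order less than $L$.
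\end{lemma}

\begin{proof}
Let $\mathcal W$ be the $\Qb(w)$-span of all iterates of $q$ under the $\nabla_j$, and let $s=\dim\mathcal W$. By the Leibniz rule, the span of the iterates of length at most $t$ increases strictly with $t$ until it equals $\mathcal W$. Thus $\mathcal W$ has a basis $q_1,\dots,q_s$ of iterates of length less than $L$.

Let $\mathcal S_0$ be the space of solutions $v$ with $qv\equiv0$. It is annihilated by $\mathcal W$. Independent solutions have independent values at each point near $\beta$, so $\dim\mathcal S_0\leq L-s$. Conversely, the values at $\beta$ of all the iterates have rank at most $s$. If they annihilate $v(\beta)$, then every derivative of $qv$ vanishes at $\beta$, and $v\in\mathcal S_0$. Hence $\dim\mathcal S_0=L-s$.

Since $y\notin\mathcal S_0$, there is a fundamental matrix $\mathcal Y$ with first column $y$ whose last $L-s$ columns span $\mathcal S_0$. If $\mathcal Q$ is the matrix with rows $q_i$, then
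\[
\mathcal Q=(S\ \ 0)\,\mathcal Y^{-1}
\]
for an $s\times s$ matrix $S$ with first column $(q_iy)_i$. Every maximal minor of $\mathcal Q$ is therefore a holomorphic multiple of $\det S$, and at least one of them is nonzero. Expansion along the first column shows that $\det S$ lies in the stated ideal.
\end{proof}

\section{Chains and elimination}\label{sec:chains}

In this section and the next, $F$ is a column of $n$ $E$-functions satisfying $F'=AF$, where $A$ has entries in $\Qb(z)$. No independence is assumed. We fix a closed disc $\cD\subset\C$ containing neither $0$ nor a pole of $A$.

Let $m\geq0$ and $k\geq1$ be integers, and let $h\geq3$ be real. An \emph{$(m,k,h)$-chain} is a tuple $\beta=(\beta_0,\dots,\beta_m)$ of algebraic numbers in $\cD$, each of degree at most $k$, for which there are real numbers
\[
\log h=h_0\leq h_1\leq\dots\leq h_m\leq h
\]
satisfying
\begin{equation}\label{eq:chain}
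\hgt(\beta_j)\leq kh_j\quad(j\geq0),\qquad
|\beta_j-\beta_{j-1}|\leq e^{-h_j/k}\quad(j\geq1).
\end{equation}
Given such a chain and a row $a\in\Qb^n$ with
\begin{equation}\label{eq:a}
\deg a_i\leq k\quad(1\leq i\leq n),\qquad\hgt(a)\leq h,
\end{equation}
we wish to bound $\Lambda=aF(\beta_m)$ from below.

Implied constants may depend on $F,A,\cD,m,k$ and on any subscript, but never on $h$, $\beta$ or $a$. Let $K$ be the field generated by $a$, $\beta$ and the coefficients of $F$ and $A$. The coefficients of $F$ lie in a number field, because they satisfy a linear recurrence. Hence $[K:\Q]=O(1)$.

\subsection{A constant pairing}

Choose $0<\rho\leq1$ and an open disc $\cD'$, free of poles of $A$, that contains the closed $\rho$-neighborhood $\cD_\rho$ of $\cD$. Let $T$ be the least common denominator of $A$, and let $Y$ be a fundamental matrix of $Y'=AY$ on $\cD'$. Put
\[
M_j(z)=Y(z)Y(\beta_{j-1})^{-1}\quad(j\geq1),\qquad
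V_j(z)=Y(\beta_j)Y(z)^{-1}\quad(j\geq0).
\]
Then $M_j'=AM_j$ and $M_j(\beta_{j-1})=I$, while $V_j'=-V_jA$ and $V_j(\beta_j)=I$. Since $Y^{-1}F$ is constant,
\[
\Lambda=a\,V_m(w_m)M_m(w_m)\cdots V_1(w_1)M_1(w_1)\,V_0(w_0)F(w_0)
\]
for all $w\in(\cD')^{m+1}$.

Let $\lambda_1,\dots,\lambda_N$, with $N=n^{2m+3}$, be all the products of one entry of $a$ with one entry of each $V_j(w_j)$. Expanding the last identity gives
\begin{equation}\label{eq:pairing}
\Lambda=\sum_{i=1}^N\lambda_i(w)\psi_i(w).
\end{equation}
Here each $\psi_i$ is zero or a product of one entry of $F(w_0)$ with one entry of each $M_j(w_j)$. The $\lambda_i$ lie in a finite-dimensional space of holomorphic functions on $(\cD')^{m+1}$, and the $\psi_i$ lie in one on $\C\times(\cD')^m$. Neither space depends on $a$ or $\beta$.

The vector $(\lambda_i)$ satisfies a system \eqref{eq:system}, namely a direct sum of external tensor products of copies of the adjoint system of $A$. Taking symmetric powers, we obtain such a system for the vector $y_E$ of all monomials of degree at most $E$ in the $\lambda_i$. This system is independent of $a$ and $\beta$, and it has a fundamental matrix on $(\cD')^{m+1}$. Moreover,
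\begin{equation}\label{eq:y}
\hgt(y_E(\beta))\leq Eh,\qquad |y_E|\leq e^{O(Eh)}\ \text{ on }\cD_\rho^{m+1}.
\end{equation}

\subsection{Eliminating dependent functions}

The $\lambda_i$ may be algebraically dependent, so a polynomial in them may vanish identically. We replace \eqref{eq:pairing} by an approximate relation among functions that are independent up to a much larger degree.

\begin{lemma}\label{lem:elimination}
Let $G\geq1$ be an integer, and suppose that $0<|\Lambda|\leq1$. There are a subfamily $\lambda^*$ of $r\geq0$ of the $\lambda_i$, positive integers $\mu$ and $E=GN\mu=O_G(1)$, and a nonzero polynomial $\cN(w,Z)$ of degree at most $\mu$ in $Z=(Z_1,\dots,Z_r)$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The monomials of degree at most $E$ in $\lambda^*$ are linearly independent over $\C(w)$.
\item The coefficients of $\cN$ are polynomials over $K$ in $w$ and the $\psi_i(w)$, of degree $O_G(1)$ and height $O_G(h)$.
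\item We have $|\cN(w,\lambda^*(w))|\leq e^{O_G(h)}|\Lambda|$ on $\cD_\rho^{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subfamily \emph{$t$-free} if its monomials of degree at most $t$ are linearly independent over $\C(w)$. The empty family is $t$-free.

By Lemma~\ref{lem:finite}(ii), a family that is not $t$-free satisfies a relation of degree at most $t$ in its members and of degree $O_t(1)$ in $w$. By Lemma~\ref{lem:finite}(i), an expression of these degrees is identically zero as soon as its Taylor coefficients at $\beta$ vanish up to an order $O_t(1)$. By Lemma~\ref{lem:taylor} and \eqref{eq:y}, this condition consists of $O_t(1)$ linear equations over $K$ of height $O_t(h)$. Cramer's rule shows that the relation can be taken over $K$, with height $O_t(h)$.

Put $E_0=1$ and $E_{\nu+1}=GN^2E_\nu^{N+1}$. The largest size of an $E_\nu$-free subfamily is nonincreasing in $\nu$ and lies between $0$ and $N$. For some $\nu\leq N$ it therefore has the same value $r$ at $\nu$ and at $\nu+1$. Set
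\[
t=E_\nu,\qquad\mu=Nt^{N+1},\qquad E=E_{\nu+1},
\]
and let $\lambda^*$ be an $E$-free subfamily of size $r$. This gives (a).

Adjoining another $\lambda_i$ to $\lambda^*$ gives a family that is not $t$-free. Hence there is a nonzero $R_i\in K[w,Z,W]$ with
\[
R_i(w,\lambda^*,\lambda_i)\equiv0,
\]
of degree at most $t$ in $(Z,W)$, of degree $O_G(1)$ in $w$, and of height $O_G(h)$. If $\lambda_i$ is the $l$th member of $\lambda^*$, take $R_i=W-Z_l$. By (a), each $R_i$ has positive degree in $W$, and its leading coefficient $b_i(w,Z)$ satisfies $b_i(w,\lambda^*)\not\equiv0$.

Introduce indeterminates $S=(S_1,\dots,S_N)$ and put
\[
\chi(w,Z,S,W)=\prod_{i=1}^Nb_i^{\,t^N}\prod_{\zeta}\Bigl(W-\sum_{i=1}^NS_i\zeta_i\Bigr),
\]
where each $\zeta_i$ runs independently over the roots of $R_i$ in $W$, with multiplicity. By the theorem on symmetric functions, $\chi$ is an integer polynomial in $S$, $W$ and the $W$-coefficients of the $R_i$. This polynomial depends only on the degrees $\deg_WR_i$, and it is homogeneous of degree $t^N$ in the coefficients of each $R_i$. Thus $\chi\in K[w,Z,S,W]$ has degree at most $\mu$ in $Z$, total degree $O_G(1)$, and height $O_G(h)$.

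Write $\chi(w,Z,\psi(w),W)=\sum_l\chi_l(w,Z)W^l$. Its leading coefficient is a nonzero polynomial in $w$ and $Z$. Wherever no $b_i(w,\lambda^*(w))$ vanishes, $\lambda_i(w)$ is one of the roots $\zeta_i$ for each $i$. By \eqref{eq:pairing} and continuity,
\[
\sum_l\chi_l(w,\lambda^*(w))\,\Lambda^l\equiv0.
\]
Let $l_0$ be the least index for which $\chi_{l_0}$ is nonzero as a polynomial in $Z$ with holomorphic coefficients, and put $\cN=\chi_{l_0}$. Then (b) holds. Since $\Lambda\neq0$,
\[
\cN(w,\lambda^*)=-\sum_{l>l_0}\chi_l(w,\lambda^*)\,\Lambda^{l-l_0}.
\]
Now (c) follows from \eqref{eq:liouville}, \eqref{eq:y} and $|\Lambda|\leq1$.
\end{proof}

\section{A two-height inequality along chains}\label{sec:inequality}

We keep the notation of Section~\ref{sec:chains}. The end point of the chain may have height comparable to $h$, and yet the exponent below is linear in $h$.

\begin{theorem}\label{thm:chain}
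There is a constant $C=C(F,A,\cD,m,k)$ with the following property. Let $h\geq C$, let $\beta$ be an $(m,k,h)$-chain, and let $a$ satisfy \eqref{eq:a}. Then
\[
aF(\beta_m)=0\qquad\text{or}\qquad|aF(\beta_m)|\geq e^{-Ch}.
\]
\end{theorem}

\begin{proof}
We argue by induction on $m$, for all $k$ at once. We choose, in this order, a large integer $g$, a small $\eps\in(0,1)$, and a large integer $\kappa$. Each may depend on the fixed data and on the earlier choices. Finally, $h$ is taken large in terms of all three; in particular $\log h\geq\kappa$. Constants implied by $O(\cdot)$ are independent of $g,\eps,\kappa$. Those implied by $O_g(\cdot)$ are independent of $\eps$ and $\kappa$.

\subsubsection*{Separating the scales}
If $\beta_j=\beta_{j-1}$ for some $j\geq1$, delete $\beta_j$ and $h_j$. If $h_j<\kappa h_{j-1}$ for some $j\geq1$, delete $\beta_{j-1}$ and $h_j$, so that $\beta_j$ receives the scale $h_{j-1}$. In the second case $\hgt(\beta_j)\leq\kappa kh_{j-1}$ and, when $j\geq2$,
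\[
|\beta_j-\beta_{j-2}|\leq2e^{-h_{j-1}/k}\leq e^{-h_{j-1}/(\kappa k)}.
\]
Either deletion leaves an $(m-1,\kappa k,h)$-chain with the same end point, and the induction hypothesis applies. We may therefore assume that
\begin{equation}\label{eq:separated}
\beta_j\neq\beta_{j-1},\qquad h_j\geq\kappa h_{j-1}\qquad(1\leq j\leq m).
\end{equation}
These conditions are empty when $m=0$.

Put $U=\kappa h$ and $D_j=\lceil U/h_j\rceil$. Then
\begin{equation}\label{eq:degrees}
D_j\geq\kappa,\qquad U\leq D_jh_j\leq2U,\qquad D_0\leq2h,
\end{equation}
and, for $j\geq1$,
\begin{equation}\label{eq:ratios}
D_jh_{j-1}\leq2h,\qquad D_j\leq2D_{j-1}/\kappa.
\end{equation}
It suffices to derive a contradiction from
\begin{equation}\label{eq:contrary}
0<|\Lambda|<e^{-gU}.
\end{equation}
Apply Lemma~\ref{lem:elimination} with $G=4g^{m+1}$ to obtain $\lambda^*,r,\mu,E$ and $\cN$.

\subsubsection*{The auxiliary polynomial}
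Use the coordinates $X_0=w_0$ and $X_j=w_j-\beta_{j-1}$ for $j\geq1$. The \emph{normalized coefficients} of a series in $X$ and $Z$ are its coefficients with respect to
\[
\frac{X_0^{i_0}}{i_0!}X_1^{i_1}\cdots X_m^{i_m}Z^l.
\]
Let $\mathcal B$ be the box of multi-indices with $i_j<gD_j$ for all $j$.

The normalized coefficients of $F(w_0)$ with $i_0<gD_0$ have height $O_g(h)$, by the definition of an $E$-function. By Lemma~\ref{lem:taylor} and \eqref{eq:ratios}, those of $M_j(w_j)$ with $i_j<gD_j$ have height
\[
O_g\bigl(D_j(h_{j-1}+\log h)\bigr)=O_g(h).
\]
Multiplying series introduces only binomial coefficients bounded by $2^{gD_0}$. By (b), the normalized coefficients of $\cN$ with $i\in\mathcal B$ therefore lie in $K$ and have height $O_g(h)$. By (b) and Lemma~\ref{lem:finite}(i), the order of $\cN$ at $X=0$ is at most an integer $c_1=O_g(1)$.

We seek $P,Q\in K[X,Z]$ with
\[
\deg_ZP\leq E,\quad\deg_{X_j}P<D_j,\qquad
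\deg_ZQ\leq E-\mu,\quad\deg_{X_j}Q<gD_j-c_1,
\]
such that
\begin{equation}\label{eq:pade}
\mathcal R:=P-\cN Q\quad\text{has no term with $X$-exponent in }\mathcal B.
\end{equation}
Put $\Pi=\binom{E+r}{r}\prod_jD_j$. There are $g^{m+1}\Pi$ equations. The polynomial $P$ has $\Pi$ coefficients. The number of coefficients of $Q$ is at most $g^{m+1}\Pi$ and at least
\[
g^{m+1}\Pi\Bigl(1-\frac{r\mu}{E}-\frac{(m+1)c_1}{\kappa}\Bigr).
\]
Since $r\mu/E\leq1/(4g^{m+1})$, the number of unknowns exceeds the number of equations by at least $\Pi/2$ when $\kappa$ is large. Lemma~\ref{lem:siegel} gives a solution $(P,Q)\neq(0,0)$ whose normalized coefficients have height $O_g(h)$.

We have $P\neq0$. Otherwise $Q\neq0$, and the lowest homogeneous part in $X$ of $\cN Q$ is the product of those of $\cN$ and $Q$. This product is nonzero and has all its exponents in $\mathcal B$, contrary to \eqref{eq:pade}. By (a), it follows that
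\[
\Theta(w):=P(X,\lambda^*(w))\not\equiv0.
\]
Write $\Theta=q\,y_E$, where $q$ is the row formed by the $Z$-coefficients of $P$, completed with zeros.

\subsubsection*{Smallness at the end points}
Consider the polydisc
\begin{equation}\label{eq:big}
|X_0|\leq D_0,\qquad|X_j|\leq\rho\quad(j\geq1).
\end{equation}
On it, $\sum_i|X_0|^i/i!\leq e^{D_0}$ and $|F(w_0)|\leq e^{O(D_0)}$. Hence the $Z$-coefficients of $P,Q,\cN$ and $\mathcal R$ are bounded there by $e^{O_g(h)}$.

Now restrict to the polydisc
\begin{equation}\label{eq:small}
|w_0-\beta_0|\leq\rho,\qquad|w_j-\beta_j|\leq e^{-h_j/k}\quad(j\geq1),
\end{equation}
which lies in $\cD_\rho^{m+1}$. Here $|X_0|=O(1)$, and $|X_j|\leq2e^{-h_j/k}$ for $j\geq1$. Recall that $D_0\geq h/\log h$ and $h_j\geq\log h$. For every $j\geq0$, the ratio of $|X_j|$ to the corresponding radius in \eqref{eq:big} is thus at most $e^{-h_j/(2k)}\leq1/2$.

Every term of $\mathcal R$ has $i_j\geq gD_j$ for some $j$. By Cauchy's inequalities and \eqref{eq:degrees}, the $Z$-coefficients of $\mathcal R$ are at most $e^{O_g(h)-gU/(2k)}$ on \eqref{eq:small}. Substitute $Z=\lambda^*$ in $P=\mathcal R+\cN Q$, and use (c), \eqref{eq:y} and \eqref{eq:contrary}. For large $\kappa$ we obtain
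\[
|\Theta|\leq e^{O_g(h)}\bigl(e^{-gU/(2k)}+|\Lambda|\bigr)\leq e^{U-gU/(2k)}
\]
on \eqref{eq:small}. Let $\Theta_i$ be a Taylor coefficient of $\Theta$ at $\beta$ with $i_j\leq\eps D_j$ for all $j$. A second application of Cauchy's inequalities gives
\begin{equation}\label{eq:upper}
|\Theta_i|\leq\exp\Bigl(\Bigl(2m+2-\frac g{2k}\Bigr)U\Bigr).
\end{equation}

\subsubsection*{Vanishing at the end points}
The number $\Theta_i$ belongs to $K$, and we now bound its height. The point $\beta$ has $X$-coordinates $x_0=\beta_0$ and $x_j=\beta_j-\beta_{j-1}$, with $\hgt(x_j)=O(h_j)$. The Taylor coefficients of $q$ at $\beta$ therefore have height at most
\[
O_g(h)+\log D_0!+O\Bigl(\sum_jD_jh_j\Bigr)=O_g(h)+O(U).
\]
By Lemma~\ref{lem:taylor} and \eqref{eq:y}, the Taylor coefficients of $y_E$ with $i_j\leq\eps D_j$ have height $O_g(h+\eps U)$.

Taking $\eps$ small and $\kappa$ large in terms of $g$, we conclude that $\hgt(\Theta_i)\leq c_2U$, where $c_2$ does not depend on $g$. Since $[K:\Q]=O(1)$, we may choose $g$ at the outset so that
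\[
\frac g{2k}>2m+2+c_2[K:\Q].
\]
Then \eqref{eq:liouville} and \eqref{eq:upper} force
\begin{equation}\label{eq:vanishing}
\Theta_i=0\qquad\text{whenever }i_j\leq\eps D_j\text{ for all }j.
\end{equation}

\subsubsection*{The contradiction}
Apply Lemma~\ref{lem:wronskian} to $q$ and $y_E$, whose length is $L=O_g(1)$. It gives a nonzero polynomial $\Delta$ whose degree in $w_j$ is at most
\[
L\bigl(D_j+O_g(1)\bigr)\leq\delta_j:=2LD_j.
\]
By \eqref{eq:vanishing}, every term of the Taylor expansion of $\Delta$ at $\beta$ has $i_j>\eps D_j-L\geq\eps D_j/2$ for some $j$. Hence the index of $\Delta$ at $\beta$, with weights $\delta_j$, is at least $\eps/(4L)$.

Take $\theta$ from Lemma~\ref{lem:theta} with $D=D_0$, and put
\[
\Delta^*(X)=\Delta(\theta X_0,\beta_0+X_1,\dots,\beta_{m-1}+X_m).
\]
This polynomial has the same index at $x^*=(\beta_0/\theta,x_1,\dots,x_m)$. In the rescaled coordinates, the ordinary coefficients of $q$ have height $O_g(h)$, by Lemma~\ref{lem:theta}(i). The coefficients of the operators $\nabla_j$ have degree $O_g(1)$ and height $O_g(h)$. Consequently,
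\[
\hgt(\Delta^*)+4(m+1)\delta_0=O_g(h).
\]

Since $\beta_0\neq0$, Lemma~\ref{lem:theta}(ii) gives $\hgt(x_0^*)\geq h_0/4$. For $j\geq1$, we have $0<|x_j|\leq e^{-h_j/k}$, so $\hgt(x_j)\gg h_j$ by \eqref{eq:liouville}. Thus
\[
\min_j\delta_j\hgt(x_j^*)\gg U=\kappa h.
\]
Together with \eqref{eq:ratios}, this shows that Lemma~\ref{lem:roth} applies with $\sigma=O_g(1/\kappa)$. It yields
\[
\frac{\eps}{4L}\leq O_g\bigl(\kappa^{-1/2^m}\bigr),
\]
which is false for large $\kappa$. Hence \eqref{eq:contrary} is impossible.
\end{proof}

To deduce \eqref{eq:sparse}, take $F=(e^z,1)^{\mathsf T}$, $h=p$, and the disc $\cD$ with diameter $[1,2]$. Let $\beta_0$ be the sum of the terms $2^{-l}$ of $x$ with $l\leq\log p$. Add the other terms one at a time, giving the term $2^{-l}$ the scale $l$. This produces an $(m,2,p)$-chain with $m\leq s$. Since $e^x$ is irrational, Theorem~\ref{thm:chain} gives \eqref{eq:sparse} for large $p$. The finitely many remaining cases are absorbed in $C(s)$.

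\section{From the inequality to explicit witnesses}\label{sec:witness}

\subsection{The field of tower numbers}

Let $\Tow_1$ be the set of tower numbers for which the $\alpha_n$ in \eqref{eq:tower} can be taken rational.

\begin{lemma}\label{lem:field}
The set $\Tow$ is an algebraically closed field. The set $\Tow_1$ is a subfield of $\R$ whose irrational elements are Liouville numbers.
\end{lemma}

\begin{proof}
Constant sequences $\alpha_n$ show that $\Qb\subseteq\Tow$ and $\Q\subseteq\Tow_1$. In \eqref{eq:tower} we may increase $k$ and discard initial terms. Since $u_n\to\infty$, constant factors in the second and third conditions are harmless.

Any two tower numbers, and hence any finitely many, admit a common sequence of scales. Indeed, merge the two sequences into a nondecreasing sequence $(v_l)$. Among $v_l,\dots,v_{l+2k}$, at least $k+1$ terms come from the same sequence, so $v_{l+2k}\geq e^{v_l}$. If exactly $n\geq1$ of the terms $v_1,\dots,v_l$ come from the first sequence, then $u_n\leq v_l$ and $u_{n+1}\geq v_{l+1}$. Thus $\alpha_n$ serves as the $l$th approximant of the first number. The second number is treated in the same way.

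With common scales, the sums, products and inverses of the approximants have bounded degree, height $O(u_n)$ and error $O(e^{-u_{n+1}/k})$. Hence $\Tow$ and $\Tow_1$ are fields.

Let $\zeta$ be a root of a monic polynomial of degree $s$ over $\Tow$, and let $P_n$ be obtained by replacing its coefficients by their $n$th approximants. Then $|P_n(\zeta)|\ll e^{-u_{n+1}/k}$. Some root of $P_n$ lies within $|P_n(\zeta)|^{1/s}$ of $\zeta$, and this root has bounded degree and height $O(u_n)$. Thus $\zeta\in\Tow$.

Finally, the last condition in \eqref{eq:tower} gives $\limsup u_{n+1}/u_n=\infty$. A rational $\alpha_n$ has denominator at most $e^{ku_n}$, so every irrational element of $\Tow_1$ belongs to $\Lio$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:measure}}

By adjoining derivatives, we may assume that $F=(f_1,\dots,f_n)^{\mathsf T}$ satisfies a system $F'=AF$ over $\Qb(z)$ and still has linearly independent entries. Since $\xi$ is transcendental, it is the center of a closed disc $\cD$ containing neither $0$ nor a pole of $A$. Beukers' theorem \cite[Corollary~1.4]{Beukers} states that, for such a vector $F$, the entries of $F(\alpha)$ are linearly independent over $\Qb$ at every nonzero algebraic $\alpha$ that is not a pole of $A$.

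Take $k$, $(u_l)$ and $(\alpha_l)$ as in \eqref{eq:tower}. An interval $(t,e^t]$ contains at most $k$ terms of the sequence $(u_l)$. For large $t$, let $l(t)$ be the largest index with $u_{l(t)}\leq t$. For large $h$, put
\[
l_0=l(\log h),\qquad m=l(h)-l_0\leq k,\qquad\beta_j=\alpha_{l_0+j}\quad(0\leq j\leq m).
\]
These points lie in $\cD$. With $h_0=\log h$ and $h_j=u_{l_0+j}$ for $j\geq1$, we have
\[
\hgt(\beta_j)\leq kh_j,\qquad|\beta_j-\beta_{j-1}|\leq2e^{-h_j/k}\leq e^{-h_j/(2k)}.
\]
So $\beta$ is an $(m,\max\{2k,d\},h)$-chain. Theorem~\ref{thm:chain} and Beukers' theorem give a constant $C_1$ such that
\begin{equation}\label{eq:approximant}
|aF(\alpha_{l(h)})|\geq e^{-C_1h}
\end{equation}
for all large $h$ and all $a\neq0$ with $\deg a_i\leq d$ and $\hgt(a)\leq h$.

Put $B=k(C_1+d+1)$. If $(h,Bh]$ contains no term of $(u_l)$, then
\[
|aF(\xi)-aF(\alpha_{l(h)})|\ll e^{dh}e^{-Bh/k}=e^{-(C_1+1)h}.
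\]
For large $h$, \eqref{eq:approximant} then gives $|aF(\xi)|\geq\frac12e^{-C_1h}$.

For an arbitrary large $h$, the $k+1$ disjoint intervals $(B^ih,B^{i+1}h]$, $0\leq i\leq k$, lie in $(h,e^h]$. One of them contains no term of $(u_l)$. Applying the preceding paragraph with $B^ih$ in place of $h$, we find
\[
|aF(\xi)|\geq\tfrac12\exp(-C_1B^kh)
\]
whenever $\hgt(a)\leq h$ and $h$ is at least a fixed threshold $h_*$. Taking $h=\max\{h_*,n\log H\}$ proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:U}}

Write $f=f_1/f_2$, where $f_1,f_2$ are $E$-functions and $f_2\neq0$. Theorem~\ref{thm:measure}, applied to $f_2$ alone, gives $f_2(\xi)\neq0$. An algebraic function that is meromorphic on $\C$ is rational, so $f$ is transcendental. For each $d$, the $E$-functions $f_1^if_2^{d-i}$, $0\leq i\leq d$, are therefore linearly independent over $\Qb(z)$. Theorem~\ref{thm:measure} gives a constant $C$ such that $|P(f(\xi))|\geq H^{-C}$ for all $H\geq2$ and all nonzero $P\in\Z[X]$ of degree at most $d$ and naive height at most $H$. Hence $f(\xi)$ is neither algebraic nor a $U$-number.\qed

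\subsection{Proof of Theorem~\ref{thm:explicit}}

Put $u_n=\log_2t_n$, so that $u_{n+1}=2^{u_n}$. For $\xi_S=\sum_{l\in S}1/t_l$, let $\alpha_n$ be the sum over the $l\in S$ with $l\leq n$. Then $0\leq\alpha_n<1$, the denominator of $\alpha_n$ divides $t_n$, and
\[
|\xi_S-\alpha_n|\leq2^{1-u_{n+1}}\leq e^{-u_{n+1}/3}.
\]
Thus \eqref{eq:tower} holds with $k=3$, and $\xi_S\in\Tow_1$. The numbers $\xi_S$ are distinct, so $\mathbb F$ and $\Tow$ have the cardinality of the continuum. By Lemma~\ref{lem:field}, $\mathbb F\subseteq\Tow_1$, and every irrational $\xi\in\mathbb F$ is a Liouville number. In particular $\xi$ is transcendental. Corollary~\ref{cor:U} now shows that $f(\xi)\notin\Lio$ for every $E$-function $f$ that is not a polynomial.\qed

\end{document}
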